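\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}_{q,t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title[Unitary Representations of the DAHA of $GL_n$]{Unitary Representations of the Double Affine Hecke Algebra of $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
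The double affine Hecke algebra is a quotient of the group algebra of a central extension of the braid group of the torus. A representation is unitary if this group acts by unitary operators. We determine the unitary representations in type $GL_n$ for all $n\geq 2$ and all parameters $q,t$ with $t\neq\pm1$. The irreducible ones that contain a weight vector are built from periodic posets weighted by points of a circle. We show that positivity leaves only three kinds of posets, and we give the exact range of parameters for each. When $q$ is a root of unity this describes the whole unitary dual, which passes from a continuous family to a discrete series at an explicit threshold. For other $q$, the enveloping $C^*$-algebra is either zero or a matrix algebra over a crossed product of the circle.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cherednik's \newword{double affine Hecke algebra} $\HH$ of $GL_n$ is generated by the elements of a centrally extended braid group of the torus, with a quadratic relation imposed on the elementary braids. It therefore comes with a natural notion of unitarity.

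\begin{definition}
A \newword{unitary representation} of $\HH$ is a nonzero Hilbert space on which the generators $T_i,Y_i,\pi$ of Section \ref{sec: algebra} act by unitary operators.
\end{definition}

The problem of finding these representations goes back to Cherednik, who studied it in rank one \cite{Ch,ChGalois}. It has been solved for several smaller or degenerate algebras. Finite Hecke algebras of type $A$ were treated by Wenzl \cite{Wenzl} and Stoica \cite{Stoica}, and affine and cyclotomic Hecke algebras by Bowman, Norton and Simental \cite{BNS}. For rational Cherednik algebras it was solved in type $A$ by Etingof, Stoica and Griffeth \cite{ES}, and for $G(r,1,n)$ by Griffeth \cite{Griffeth}. For $\HH$ itself, large classes of modules with a basis of weight vectors were classified by Cherednik \cite{Ch}, Suzuki and Vazirani \cite{SV}, and Bittmann, Chandler, Mellit and Novarini \cite{BCMN}, but these classifications do not address positivity. To our knowledge, the unitary representations of $\HH$ have not been classified for any $n\geq3$.

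In this paper we classify them for every $n\geq 2$. Unitarity forces $q$ and $t$ to lie on the unit circle, and we write
\[
q=e^{2\pi i\sigma},\qquad t=e^{2\pi i\theta},\qquad \sigma\in\T=\R/\Z,\qquad 0<\theta<\tfrac12 .
\]
This normalization covers all cases with $t\neq\pm1$, see Remark \ref{rem: parameters}.

Our method comes from the work of Gonz\'alez, Gorsky and Simental \cite{GGS} on the double Dyck path algebra, which in turn builds on Ram's calibrated representations \cite{Ram}. They construct a representation on the chains of a weighted poset, provided that the poset satisfies a local condition which they call \emph{excellence}. They show that the matrix coefficients are determined up to rescaling, and they recover the poset from the representation. We follow this scheme and keep the word. The difference is that our posets are defined by an \emph{inequality} between weights, and this is how positivity enters.

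\begin{definition}
A \newword{heap} is a poset of \emph{boxes} with a free action of $\Z$ that has $n$ orbits, and with weights $y(b)\in\T$ such that $y(b+1)=y(b)+\sigma$. Its order is generated by ordering those pairs of boxes that lie in one orbit or whose weights are at distance at most $\theta$ (Definition \ref{def: heap}). A heap is \newword{excellent} if every covering relation between different orbits changes the weight by exactly $\pm\theta$, and no interval consists of three boxes from three orbits with weights $x,\,x\pm\theta,\,x$.
\end{definition}

To an excellent heap $P$ and a unitary character $\chi$ of its automorphism group we attach a representation $V(P,\chi)$ by explicit formulas.

\begin{theorem}[Thms. \ref{thm: construction} and \ref{thm: reconstruction}]
The representations $V(P,\chi)$ are unitary and irreducible. Every irreducible unitary representation that contains a joint eigenvector of the $Y_i$ is of this form, and it determines $(P,\chi)$ up to isomorphism.
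\end{theorem}

The main work is to list the excellent heaps. A rotation of the circle is recurrent, so two orbits that come close once do so infinitely often. This rules out almost all of the periodic skew diagrams of \cite{SV} and leaves a short list.

\begin{theorem}[Thm. \ref{thm: list} and Cor. \ref{cor: dual}]\label{thm: main}
The irreducible unitary representations of $\HH$ that contain a joint eigenvector of the $Y_i$ are the following, without repetition.
\begin{enumerate}
\item[(I)] \newword{Bands.} Suppose that $q$ has finite order $K$ and $nK\theta<1$. Choose $r$ disjoint closed arcs in $\R/K^{-1}\Z$ whose lengths are positive multiples of $\theta$ with sum $n\theta$. Each choice gives an $r$-dimensional torus of representations of dimension $K^nn!$.
\item[(II)] \newword{Rows and columns.} Choose a sign $\pm$. Suppose that $q^M=t^{\pm n}$ for some $M\geq1$, and that none of $\pm\sigma,\pm2\sigma,\dots,\pm(M-1)\sigma$ lies in the image of $[0,n\theta]$ in $\T$. There are representations of dimension $M^{n-1}|\langle q,t\rangle|$. They are indexed by a point of $\T/(\Z\theta+\Z\sigma)$ and, if $q$ is a root of unity, a point of $U(1)$.
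\item[(III)] \newword{Cylinders.} Suppose that $\theta=1/\ell$ with $\ell\in\Z$, and $q^\ell=1$. Each integer $0<N<\ell$ that satisfies $q^N=t^n$ and is proper in the sense of \eqref{eq: proper} gives a two-dimensional torus of finite-dimensional representations.
\end{enumerate}
If $q$ is a root of unity, these are all the irreducible unitary representations.
\end{theorem}

The condition \eqref{eq: proper} only removes cylinders that already occur in (II). For $n\geq\ell$ it says that $2\leq N\leq \ell-2$.

Members of each family have appeared before. For $q=1$, family (I) lies among the modules attached by Oblomkov \cite{Oblomkov} to points of the Calogero--Moser space. Family (II) consists of the $GL_n$ versions of Cherednik's perfect representations \cite{Ch}, and positivity for particular parameters goes back to \cite{Ch,Kirillov,vDV}. Family (III) is based on the doubly periodic tableaux of \cite{BCMN}. What is new is the exact range of positivity and the fact that there is nothing else.

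The answer resembles the Friedan--Qiu--Shenker theorem for the Virasoro algebra \cite{FQS}: a continuous family exists up to a threshold, and beyond it the parameters are quantized.

\begin{corollary}[Cor. \ref{cor: quantization}]
Suppose that $q$ has finite order $K$. If $nK\theta<1$, then $\HH$ has unitary representations, and the irreducible ones form the family {\rm (I)}. If $nK\theta\geq1$, then unitary representations exist only when $nK\theta$ is an integer.

For arbitrary $q$, suppose that $n\theta\geq1$ and that $T_1$ is not a scalar in some irreducible unitary representation. Then $1/\theta$ is an integer.
\end{corollary}

When $q$ is not a root of unity, the $Y_i$ may have continuous spectrum. In this case we describe all unitary representations at once.

\begin{theorem}[Thm. \ref{thm: cstar}]
Suppose that $q$ is not a root of unity. Then $\HH$ has a unitary representation if and only if the condition in {\rm (II)} holds. In that case its enveloping $C^*$-algebra is $\operatorname{Mat}_{M^{n-1}}\bigl(C(\T)\rtimes G\bigr)$, where $G=\Z\theta+\Z\sigma$ acts on $\T$ by rotations.
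\end{theorem}

We do not treat $t=1$ or other root systems.

\subsection*{Structure of the paper} Section \ref{sec: algebra} recalls the algebra $\HH$ and normalizes its intertwiners. In Section \ref{sec: construction} we define heaps, construct the representations $V(P,\chi)$, and describe the three families of examples. Section \ref{sec: structure} is purely combinatorial and shows that there are no other excellent heaps. In Section \ref{sec: classification} we recover a heap from a unitary representation and deduce the classification.

\section{The Algebra $\HH$}\label{sec: algebra}

Fix $n\geq2$. We write $\ee(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x\in\T$ to $0$. Put $\tau=e^{\pi i\theta}$ and $\kappa=\tau-\tau^{-1}$, so that $t=\tau^2$. The algebra $\HH$ has invertible generators $\pi$ and $T_i,Y_i$ for $i\in\Z$, with relations
\begin{gather}
T_{i+n}=T_i,\qquad Y_{i+n}=qY_i,\qquad Y_iY_j=Y_jY_i,\qquad (T_i-\tau)(T_i+\tau^{-1})=0,\\
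T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\ \ (n\geq3),\qquad T_iT_j=T_jT_i\ \ (j\not\equiv i\pm1),\\
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\ \ (j\not\equiv i,i+1),\\
\pi T_i\pi^{-1}=T_{i+1},\qquad \pi Y_i\pi^{-1}=Y_{i+1}.
\end{gather}
Congruences between indices are modulo $n$. The quadratic relation says that $T_i-T_i^{-1}=\kappa$. Given this, the relation $T_iY_iT_i=Y_{i+1}$ is equivalent to
\begin{equation}\label{eq: cross}
Y_{i+1}T_i=T_iY_i+\kappa Y_{i+1}.
\end{equation}
It also implies that $T_i$ commutes with $Y_iY_{i+1}$ and with $Y_i+Y_{i+1}$.

\begin{remark}\label{rem: parameters}
For arbitrary complex parameters, a unitary representation forces $|q|=|\tau|=1$. Replacing $\tau$ by $-\tau^{-1}$ does not change the relations, and $T_i\mapsto -T_i$ replaces $\tau$ by $-\tau$. So we may assume $0\leq\theta\leq\frac12$. If $\theta=\frac12$, then $(T_i-\tau)^2=0$ and a unitary $T_i$ is a scalar. \textbf{From now on $0<\theta<\frac12$.}
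\end{remark}

Let $\widehat W$ be the group of bijections $w:\Z\to\Z$ with $w(j+n)=w(j)+n$. It is generated by the shift $j\mapsto j+1$ and the reflections $s_i$, where $s_i$ exchanges $i+kn$ and $i+1+kn$ for all $k$.

A \newword{weight} of a representation is a sequence $y=(y_i)_{i\in\Z}$ in $\T$ for which there is a vector $v\neq0$ with $Y_iv=\ee(y_i)v$ for all $i$. Necessarily $y_{i+n}=y_i+\sigma$.

\subsection{Normalized Intertwiners}
For $\delta\in\T\setminus\{0\}$ put
\[
a(\delta)=\frac{\kappa}{1-\ee(-\delta)},\qquad \beta(\delta)^2=1-|a(\delta)|^2=1-\frac{\sin^2\pi\theta}{\sin^2\pi\delta}.
\]
When $\|\delta\|\geq\theta$ we take $\beta(\delta)\geq0$. Directly from the definition,
\begin{equation}\label{eq: a}
a(-\delta)=\kappa-a(\delta)=-\ee(-\delta)a(\delta)=-\overline{a(\delta)},\qquad a(\theta)=\tau,\qquad a(-\theta)=-\tau^{-1}.
\end{equation}

\begin{lemma}\label{lem: rank one}
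Let $V$ be a unitary representation. Fix $i$ and let $E_\delta=\ker(Y_{i+1}-\ee(\delta)Y_i)$.

a) No weight of $V$ has $y_i=y_{i+1}$.

b) Suppose that $\delta\neq0$ and $E_\delta\neq0$. Then $\|\delta\|\geq\theta$. If $\|\delta\|=\theta$, then $T_i$ acts on $E_\delta$ by the scalar $a(\delta)$. If $\|\delta\|>\theta$, then
\[
S_i=\beta(\delta)^{-1}\bigl(T_i-a(\delta)\bigr):E_\delta\to E_{-\delta}
\]
is unitary, its inverse is $S_i:E_{-\delta}\to E_\delta$, and $Y_{s_i(j)}S_i=S_iY_j$ for all $j$.
\end{lemma}

\begin{proof}
a) Let $v$ be a weight vector with $y_i=y_{i+1}$. Since $Y_{i+1}$ is unitary, $\langle v,Y_{i+1}T_iv\rangle=\langle v,T_iY_iv\rangle$. Then \eqref{eq: cross} gives $\kappa=0$, which is false.

b) Put $\varphi=T_i-a(\delta)$ and let $v\in E_\delta$. By \eqref{eq: cross} and \eqref{eq: a},
\[
Y_{i+1}\varphi v=T_iY_iv+a(-\delta)\ee(\delta)Y_iv=\varphi Y_iv .
\]
Since $Y_iY_{i+1}$ commutes with $\varphi$, we also have $Y_i\varphi v=\varphi Y_{i+1}v$. Hence $Y_{s_i(j)}\varphi v=\varphi Y_jv$ for all $j$, and $\varphi v\in E_{-\delta}$.

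The quadratic relation and \eqref{eq: a} give $(T_i-a(-\delta))\varphi=\beta(\delta)^2$ and $\varphi^*=\varphi$. Therefore
\[
\langle\varphi v,\varphi v\rangle=\langle v,\varphi^2v\rangle=\beta(\delta)^2\langle v,v\rangle+\bigl(a(-\delta)-a(\delta)\bigr)\langle v,\varphi v\rangle .
\]
The last term is zero, because either $\delta=-\delta$ or $E_\delta\perp E_{-\delta}$. So $\beta(\delta)^2\geq0$, which means that $\|\delta\|\geq\theta$. The remaining claims follow from the same identities.
\end{proof}

We use one standard fact: the elements $\Phi_i=T_i(1-Y_iY_{i+1}^{-1})-\kappa$ satisfy the same braid and commutation relations as the $T_i$, see \cite[\S5]{Lusztig} or \cite[\S2]{Ram}.

\begin{corollary}\label{cor: braid}
Let $v$ be a vector on which every $Y_{j+1}Y_j^{-1}$ acts by a scalar. Then the braid and commutation relations for the $S_i$, and the relation $\pi S_i=S_{i+1}\pi$, hold on $v$ whenever both sides are defined.
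\end{corollary}

\begin{proof}
On $E_\delta$ we have $\Phi_i=(1-\ee(-\delta))\beta(\delta)S_i$. The same values of $\delta$ occur on the two sides of each relation.
\end{proof}

\section{Constructing Unitary Representations}\label{sec: construction}

\subsection{Weighted Posets}
Let $P$ be a set with a free action $b\mapsto b+k$ of $\Z$ that has $n$ orbits, and with a map $y:P\to\T$ such that $y(b+1)=y(b)+\sigma$. The elements of $P$ are called \newword{boxes}. Two boxes $b,c$ \newword{overlap} if they lie in the same orbit or $\|y(b)-y(c)\|\leq\theta$. A \newword{labeling} is a bijection $F:P\to\Z$ with $F(b+1)=F(b)+n$.

\begin{definition}\label{def: heap}
A \newword{heap} is such a set $P$ with a partial order that is generated, for some labeling $F$, by the relations $b\prec c$ for all overlapping $b,c$ with $F(b)<F(c)$. A \newword{tableau} is an order-preserving labeling. Its \newword{weight} is the sequence $y^F_i=y(F^{-1}(i))$.
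\end{definition}

These are periodic versions of Viennot's heaps of pieces \cite{Viennot}. For $\sigma=0$ they are closely related to the toric posets of \cite{DMR}. Every tableau of $P$ generates the order of $P$ in the way just described. Intervals are finite, overlapping boxes are comparable, and the two boxes of a covering relation $b\lessdot c$ overlap.

A covering relation between different orbits is called an \newword{arrow}. Every other covering relation has the form $b\lessdot b+1$. We allow heaps with a single orbit when they occur as parts of larger heaps.

\begin{remark}\label{rem: recognize}
Suppose that an order on $P$ is generated by finitely many $\Z$-orbits of relations between overlapping boxes, including $b\prec b+1$. Suppose also that there is a strictly increasing $x:P\to\R$ with $x(b+1)=x(b)+1$. Then $P$ is a heap if and only if any two overlapping boxes are comparable. Indeed, we can perturb $x$ on each orbit to make it injective, and label the boxes in order of increasing $x$.
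\end{remark}

\subsection{Tableaux and Excellent Heaps}
The group $\widehat W$ acts simply transitively on labelings. If $F$ is a tableau, then so is $F+1$. The labeling $s_iF$ is a tableau if and only if $F^{-1}(i)$ and $F^{-1}(i+1)$ do not overlap. If they do overlap, they form an arrow.

\begin{lemma}\label{lem: reduced}
Let $F,F'$ be tableaux, and write $F'F^{-1}$ as a power of the shift times a reduced word in the $s_i$. Then all labelings obtained by applying this word to $F$ letter by letter are tableaux.
\end{lemma}

\begin{proof}
Each letter of a reduced word reverses one $\Z$-orbit of pairs of boxes that $F$ and $F'$ order differently. Such boxes are incomparable.
\end{proof}

Call a pair $b\preceq c$ \newword{taut} if $b+1\not\preceq c$. In this case the interval $[b,c]$ meets each orbit at most once, so every saturated chain from $b$ to $c$ consists of arrows. Every arrow is taut. For any $b\preceq c$ there is a $k\geq0$ such that $b+k\preceq c$ is taut.

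\begin{lemma}\label{lem: consecutive}
If $b\preceq c$ is taut, then some tableau gives consecutive labels to the boxes of $[b,c]$.
\end{lemma}

\begin{proof}
Let $F$ be a tableau and $x=F/n$. Choose an irrational number $s>x(c)$ and define
\[
x'(u)=\max\bigl(\{x(u)\}\cup\{s+k: b+k\preceq u\}\bigr).
\]
Then $x'$ is weakly increasing and $x'(u+1)=x'(u)+1$. The only fibers of $x'$ that can have more than one element are the translates of $L=(x')^{-1}(s)$.

Since the pair is taut, $L$ contains $[b,c]$. Every $u\in L$ satisfies $b\preceq u$, so $[b,c]$ is a lower set of $L$. Choose a linear extension of $L$ that starts with $[b,c]$. Order the boxes by $x'$, and break ties using the translates of this extension. Numbering the boxes in this order gives the required tableau.
\end{proof}

An \newword{automorphism} of $P$ is a bijection that preserves the $\Z$-action, the weights and the order. The group $\Aut(P)$ acts freely on tableaux by $F\mapsto Fg$. Since a tableau determines the order,
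\begin{equation}\label{eq: aut}
y^F=y^{F'}\quad\Longleftrightarrow\quad F^{-1}F'\in\Aut(P).
\end{equation}

\begin{definition}\label{def: excellent}
A heap is \newword{excellent} if the following conditions hold.
\begin{enumerate}
\item[(E1)] Every arrow $b\lessdot c$ satisfies $y(c)-y(b)=\pm\theta$.
\item[(E2)] If $b\lessdot c\lessdot d$ are arrows, $y(b)=y(d)$, and $b,d$ lie in different orbits, then $[b,d]\neq\{b,c,d\}$.
\end{enumerate}
\end{definition}

Thus for two consecutive boxes of a tableau of an excellent heap, exactly one of three things happens: the weight goes up by $\theta$, it goes down by $\theta$, or the boxes can be exchanged. This is the analogue of the trichotomy in \cite{GGS}.

\subsection{Representations From Heaps}
Let $P$ be an excellent heap. On the vector space with a basis $v_F$ indexed by tableaux, define
\begin{equation}\label{eq: action}
Y_iv_F=\ee(y^F_i)v_F,\qquad \pi v_F=v_{F+1},\qquad T_iv_F=a(\delta)v_F+\beta(\delta)v_{s_iF},
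\end{equation}
where $\delta=y^F_{i+1}-y^F_i$. By (E1) we have $\|\delta\|\geq\theta$. If $s_iF$ is not a tableau, then $\beta(\delta)=0$ and the last term is omitted.

These operators commute with the action of $\Aut(P)$. Given a character $\chi:\Aut(P)\to U(1)$, we impose the relations $v_{Fg}=\chi(g)v_F$ and declare a set of representatives $v_F$ to be orthonormal. Let $V(P,\chi)$ be the resulting Hilbert space.

\begin{theorem}\label{thm: construction}
The formulas \eqref{eq: action} make $V(P,\chi)$ an irreducible unitary representation of $\HH$.
\end{theorem}

\begin{proof}
The operator $T_i$ is a direct sum of scalars $\tau$ and $-\tau^{-1}$ and of blocks
\[
\begin{pmatrix}a(\delta)&\beta(\delta)\\ \beta(\delta)&a(-\delta)\end{pmatrix}.
\]
By \eqref{eq: a}, each block is unitary, with trace $\kappa$ and determinant $-1$. This gives the quadratic relation. Relation \eqref{eq: cross} follows from the definition of $a(\delta)$. All other relations are immediate, except for the braid relation when $n\geq3$.

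We claim that $y^F_i,y^F_{i+1},y^F_{i+2}$ are pairwise distinct. Adjacent ones differ because $\|\delta\|\geq\theta$. Suppose that $y^F_i=y^F_{i+2}$. If the first two boxes do not overlap, then $s_iF$ is a tableau with two equal adjacent weights, which is impossible. If they overlap, the three boxes violate (E2). This proves the claim.

Number the three weights $1,2,3$, and let $a_{jk}$ be the value of $a$ at the $k$-th weight minus the $j$-th. Consider the formulas \eqref{eq: action} on the six-dimensional space spanned by all orderings of the three weights. Where $\beta^2<0$, use any square root, the same one for $\delta$ and $-\delta$. Expand the two sides of the braid relation, using $a_{kj}=\kappa-a_{jk}$ and $\beta_{jk}^2=1+a_{jk}a_{kj}$. Each coefficient either agrees term by term or reduces to the identity
\[
a_{12}a_{23}+\kappa\,a_{13}=a_{13}(a_{12}+a_{23}),
\]
which follows from the definition of $a$. The orderings that come from tableaux span an invariant subspace, because $\beta=0$ whenever an exchange is forbidden. So the braid relation holds.

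By \eqref{eq: aut}, the weight spaces of $V(P,\chi)$ are one-dimensional, so an operator that commutes with $\HH$ is diagonal. By Lemma \ref{lem: reduced} it is a scalar. Hence $V(P,\chi)$ is irreducible.
\end{proof}

\subsection{Examples of Excellent Heaps}\label{sec: examples}
In each example, $y_0\in\T$ is arbitrary and Remark \ref{rem: recognize} applies.

\subsubsection{Bands}
Suppose that $q$ has finite order $K$. The \newword{band} of size $m\geq1$ has boxes $(i,k)$ with $0\leq i<m$ and $k\in\Z$. The group $\Z$ acts on the second coordinate, and $y(i,k)=y_0+i\theta+k\sigma$. The order is generated by
\[
(i,k)\prec(i,k+1),\qquad (i,k)\prec(i+1,k),\qquad (i+1,k)\prec(i,k+K).
\]
Equivalently, $(i,k)\preceq(i',k')$ if and only if $k\leq k'$ and $k+iK\leq k'+i'K$. For the function $x$ we take $k+iK/2$. The \newword{arc} of the band is the image of $[y_0,y_0+m\theta]$ in $\R/K^{-1}\Z$.

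\begin{proposition}\label{prop: bands}
a) A band of size $m\geq2$ is a heap if and only if $mK\theta<1$.

b) Consider a disjoint union $P$ of $r$ bands of total size $n\geq 2$, with no relations between different bands. It is a heap if and only if $nK\theta<1$ and the arcs are pairwise disjoint. In this case $P$ is excellent, $\Aut(P)\simeq\Z^r$, and $\dim V(P,\chi)=K^nn!$.
\end{proposition}

\begin{proof}
a) The incomparable pairs are $(i,k+j)$ and $(i+p,k)$ with $0<p<m$ and $0<j<pK$. Such a pair overlaps if and only if $j\sigma\in[(p-1)\theta,(p+1)\theta]$.

Suppose that $m\theta<1/K$. Then an overlap forces $p=1$ and $j\sigma=0$, which is impossible for $0<j<K$.

Conversely, suppose that $1/K\leq m\theta$, and choose $1\leq j\leq K$ with $j\sigma=1/K$. If $1/K\leq2\theta$, then $K\geq2$ and $j<K$, so $p=1$ gives an overlap. Otherwise $1/K\in[(p-1)\theta,(p+1)\theta]$ for some $2\leq p<m$, which also gives an overlap.

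b) No box of one band overlaps a box of another exactly when their arcs are disjoint. Together with (a), this gives the criterion.

The arrows are the relations $(i,k)\prec(i+1,k)$ and $(i+1,k)\prec(i,k+K)$, so (E1) holds. Two consecutive arrows that return to the same weight also return to the same orbit, so (E2) holds. An automorphism translates each band by a multiple of $K$.

A tableau is determined by the labels $f_i=F(i,0)$ in each band. These must have distinct residues modulo $n$ and satisfy $f_i<f_{i+1}<f_i+nK$. There are $n!$ choices for the residues. Given these, there are $K$ choices for each $f_{i+1}$, and $K$ choices for each $f_0$ up to automorphisms.
\end{proof}

\subsubsection{Rows and Columns}
Suppose that $M\geq1$ and $M\sigma=n\theta$ in $\T$. The \newword{row} is the group $P=\Z^2/\Z(n,-M)$. The group $\Z$ acts on the second coordinate, and $y(i,k)=y_0+i\theta+k\sigma$. The order is generated by adding $(1,0)$ and $(0,1)$, and we take $x=k+iM/n$. A \newword{column} is defined in the same way with $-\theta$ in place of $\theta$.

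\begin{proposition}\label{prop: rows}
The row is a heap if and only if none of $\sigma,2\sigma,\dots,(M-1)\sigma$ lies in the image of $[0,n\theta]$. In this case it is excellent, and it has $M^{n-1}$ tableaux up to translation. The group $\Aut(P)$ is $\Z$ if $q$ is a root of unity and is trivial otherwise, and $\dim V(P,\chi)=M^{n-1}|\langle q,t\rangle|$. The same holds for columns with $-\sigma$ in place of $\sigma$.
\end{proposition}

\begin{proof}
Every element has a unique representative $(i,-j)$ with $0\leq i<n$. It is incomparable with $0$ exactly when $0<i<n$ and $0<j<M$. It then overlaps $0$ exactly when $j\sigma\in[(i-1)\theta,(i+1)\theta]$. The union of these arcs is $[0,n\theta]$, which gives the criterion. The arrows are the steps $(1,0)$, so (E1) holds and (E2) is vacuous.

The group $P$ acts freely on tableaux, and each orbit contains exactly one tableau with $F(0,0)=0$. Such a tableau is a sequence $0<F(1,0)<\dots<F(n-1,0)<nM$ with distinct nonzero residues modulo $n$. There are $M^{n-1}$ such sequences.

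Automorphisms commute with both generating steps, so they are translations. Thus $\Aut(P)$ is the kernel of the surjection $P\to\Z\theta+\Z\sigma$. A nonzero torsion element of this kernel would overlap $0$ without being comparable to it. So the kernel is a torsion-free subgroup of a group of rank one, and it is nonzero exactly when $\Z\theta+\Z\sigma$ is finite. As $t^n=q^M$, this happens exactly when $q$ is a root of unity.
\end{proof}

For each sign there is at most one admissible $M$. If $n\theta\geq1$, only $M=1$ is possible, and then every $T_i$ is a scalar.

\subsubsection{Cylinders}
Suppose that $\theta=1/\ell$ and $\sigma=k_0/\ell$ with $\ell,k_0\in\Z$, so that $\ell\geq 3$. Let $0<N<\ell$ satisfy $Nk_0\equiv n\pmod \ell$, that is, $q^N=t^n$. The \newword{cylinder} is the group
\[
C_N=\{(p,k)\in\Z\times\Z/\ell\Z:\ p\equiv Nk \!\!\pmod \ell\},\qquad y(p,k)=y_0+k/\ell .
\]
It contains the elements
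\[
\varepsilon_1=(N,1),\qquad \varepsilon_2=(\ell-N,-1),\qquad \omega=(n,k_0).
\]
The first two generate it, and they identify $C_N$ with $\Z^2/\Z(\ell-N,-N)$. The group $\Z$ acts by adding $\omega$. More generally, an element $(p,k)$ with $p\neq0$ generates a subgroup of index $|p|$, so there are $n$ orbits. The order is generated by adding $\varepsilon_1,\varepsilon_2,\omega$, and we take $x=p/n$. We call $N$ \newword{proper} if
\begin{equation}\label{eq: proper}
\varepsilon_1\notin\Z_{\geq0}\varepsilon_2+\Z_{\geq0}\omega\qquad\text{and}\qquad\varepsilon_2\notin\Z_{\geq0}\varepsilon_1+\Z_{\geq0}\omega .
\end{equation}

\begin{proposition}\label{prop: cylinders}
The cylinder $C_N$ is an excellent heap. Both $\varepsilon_1$ and $\varepsilon_2$ give arrows if and only if $N$ is proper. In this case $\Aut(C_N)\simeq\Z$ and $V(C_N,\chi)$ is finite-dimensional.
\end{proposition}

\begin{proof}
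The elements with second coordinate $0$, $1$ or $-1$ are $j(\varepsilon_1+\varepsilon_2)$ plus $0$, $\varepsilon_1$ or $\varepsilon_2$ respectively, where $j\in\Z$. All of these are comparable with $0$, so $C_N$ is a heap. Every arrow is a step $\varepsilon_1$ or $\varepsilon_2$, which gives (E1). The interval $[0,\varepsilon_1+\varepsilon_2]$ contains both $\varepsilon_1$ and $\varepsilon_2$, which gives (E2).

The step $\varepsilon_1$ fails to be an arrow exactly when it is a sum of two or more generating steps, or a multiple of $\omega$. Comparing first coordinates, this means that $\varepsilon_1\in\Z_{\geq0}\varepsilon_2+\Z_{\geq0}\omega$. The same applies to $\varepsilon_2$.

For proper $N$, the automorphisms are the translations by $\Z(\varepsilon_1+\varepsilon_2)$, a subgroup of index $\ell$. Every box lies between two multiples of $\omega$, so only finitely many tableaux have $F(0)=0$.
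\end{proof}

\section{The Structure of Excellent Heaps}\label{sec: structure}

Throughout this section $P$ is an excellent heap.

\subsection{Squares}
For an arrow $b\lessdot c$, write $c=R(b)$ if $y(c)=y(b)+\theta$, and $c=D(b)$ if $y(c)=y(b)-\theta$. These cases are exclusive because $\theta<\frac12$.

Two boxes of equal weight are comparable. Two different boxes that cover the same box, or are covered by the same box, are not. Hence $R$ and $D$ are well-defined injective partial maps. They commute with the action of $\Z$, and together with $b\mapsto b+1$ they generate the order. Every argument below has a mirror image in which $R$ and $D$ are exchanged.

\begin{lemma}\label{lem: square}
Suppose that $d=D(R(b))$ is defined and does not lie in the orbit of $b$. Then $R(D(b))$ is defined and equals $d$. The same holds with $R$ and $D$ exchanged.
\end{lemma}

\begin{proof}
We prove both statements together by induction on the size of $[b,d]$. Put $c=R(b)$, and choose $k\geq0$ such that $b+k\preceq d$ is taut. We first find a chain of arrows from $b+k$ to $d$ that starts with $D$ and ends with $R$.

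Suppose that $k=0$. By (E2), some box other than $c$ lies strictly between $b$ and $d$. It is incomparable with $c$, so a saturated chain through it avoids $c$. This chain starts with $D$ and ends with $R$. If it has length two, we are done.

Suppose that $k\geq1$. A chain of arrows from $b+k$ to $d$ cannot start with $R$, since then $c\prec c+k\preceq d$, contradicting the fact that $c\lessdot d$ is an arrow. It cannot end with $D$, since then $b\prec b+k\preceq c$. So every such chain starts with $D$ and ends with $R$.

It remains to exclude two cases: $k\geq1$, and $k=0$ with a chain of length at least three. In both cases, any two consecutive steps of such a chain span a proper subinterval of $[b,d]$, and their endpoints lie in different orbits. By induction we may exchange adjacent steps $D$ and $R$. Doing so repeatedly gives a chain of the same length from $b+k$ to $d$ that starts with $R$. For $k\geq1$ we have seen that this is impossible. For $k=0$ the new chain passes through $c$, so it has length two, a contradiction.
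\end{proof}

\begin{corollary}\label{cor: rearrange}
If $b\preceq c$ is taut, then the steps of any chain of arrows from $b$ to $c$ can be performed in any order.
\end{corollary}

\subsection{Connected Heaps}
Two orbits are \newword{linked} if they contain overlapping boxes. The heap is \newword{connected} if any two orbits are joined by a sequence of linked orbits. The next lemma is where we use the compactness of the circle.

\begin{lemma}\label{lem: recurrence}
If $q$ is not a root of unity, then $P$ is connected. If $P$ is connected, then for all boxes $b,c$ there is a chain of arrows from $b$ to a box in the orbit of $c$.
\end{lemma}

\begin{proof}
If $\sigma$ is irrational, the weights along each orbit are dense in $\T$, so any two orbits are linked.

For any $\sigma$, suppose that the orbits of $b$ and $c$ are linked. Then $b$ overlaps $c+k$ for arbitrarily large $k$, by density or by periodicity. Hence $b\prec c+k$ for large $k$. By transitivity, this holds for all $b,c$ in a connected heap. Taking the smallest $k$ with $b\preceq c+k$ gives a taut pair, and hence a chain of arrows.
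\end{proof}

Call an arrow $b\lessdot c$ \newword{reversible} if an arrow of the other type leads from $c$ into the orbit of $b$.

\begin{lemma}\label{lem: reversible}
Suppose that $P$ is connected and has a reversible arrow. Then $q$ has finite order $K$, and for every arrow $b\lessdot c$ there is an arrow $c\lessdot b+K$ of the other type.
\end{lemma}

\begin{proof}
By symmetry, let $c=R(b)$ and $D(c)=b+K'$. Then $K'>0$ and $K'\sigma=0$, so $q$ has a finite order $K$ that divides $K'$.

For any arrow $u\lessdot u'$, the box $u+K$ has the same weight as $u$, so it overlaps $u'$. It cannot lie between $u$ and $u'$. Therefore
\begin{equation}\label{eq: return}
u'\prec u+K .
\end{equation}
In particular $c\prec b+K\preceq b+K'$, which forces $K'=K$. This applies to every reversible arrow. It also shows that $R(D(c))=c+K$, so the arrow $c\lessdot D(c)$ is reversible.

Now suppose that $d=R(c)$ is defined. We claim that $c\lessdot d$ is reversible too. By \eqref{eq: return}, there is a $k\geq0$ such that $d+k\preceq c+K$ is taut. Take a chain of arrows between these boxes. It is nonempty because they lie in different orbits.

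If its last step is $R$, this step starts at $b+K$, so $c\prec d\preceq b+K$. Since $c\lessdot b+K$, we get $R(c)=d=b+K=D(c)$, which is absurd. So the last step is $D$, and Corollary \ref{cor: rearrange} shows that $D(d)$ is defined. If $D(d)$ were not in the orbit of $c$, then Lemma \ref{lem: square} would give $D(d)=R(D(c))=c+K$, a contradiction. This proves the claim.

Thus every arrow that starts at the end of a reversible arrow is reversible. By Lemma \ref{lem: recurrence}, all arrows are reversible.
\end{proof}

\begin{lemma}\label{lem: cylinder}
Suppose that $R$ and $D$ are commuting bijections of $P$. Then $\theta=1/\ell$ for an integer $\ell$, we have $q^\ell=1$, and $P$ is a cylinder $C_N$ with $N$ proper.
\end{lemma}

\begin{proof}
Fix a box $b$ and consider the staircase
\[
\cdots\lessdot D^{-1}(b)\lessdot b\lessdot R(b)\lessdot DR(b)\lessdot RDR(b)\lessdot\cdots .
\]
Its weights alternate between $y(b)$ and $y(b)+\theta$. Its labels in any tableau are unbounded in both directions. A box whose weight lies in the closed arc $J=[y(b),y(b)+\theta]$ overlaps every box of the staircase, so it is comparable with all of them. The staircase is saturated, so this box belongs to it.

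For any box $u$, some $R^j(u)$ has its weight in $J$, since steps of size $\theta$ cannot jump over $J$. Hence $R$ and $D$ generate a transitive action of $\Z^2$ on $P$, and the set of weights is $y(b)+\Z\theta$. No weight lies in the interior of $J$, so $\theta=1/\ell$ for an integer $\ell$.

The boxes of weight $y(b)$ are the distinct boxes $(DR)^j(b)$, $j\in\Z$. So $R^\ell(b)=(DR)^N(b)$ for some $N$. Since $R$ and $D$ are strictly increasing, $0<N<\ell$.

An element $(i,j)$ of the stabilizer of $b$ has $i\equiv j\pmod\ell$. So modulo $(\ell-N,-N)$ it is a multiple of $(1,1)$, and this multiple must be zero. Therefore $P=\Z^2/\Z(\ell-N,-N)=C_N$, with $R$ and $D$ adding $\varepsilon_1$ and $\varepsilon_2$.

The map $u\mapsto u+1$ commutes with $R$ and $D$, so it adds some element $\omega=(p,k_0)$, where $\sigma=k_0/\ell$. A positive power of $R$ fixes the orbit of $b$ and moves $b$ upwards, so $p>0$. Counting orbits gives $p=n$. Finally, $N$ is proper by Proposition \ref{prop: cylinders}.
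\end{proof}

\begin{proposition}\label{prop: connected}
A connected excellent heap with $n\geq2$ orbits is a band, a row, a column, or a cylinder with $N$ proper.
\end{proposition}

\begin{proof}
Suppose first that all arrows have type $R$. By Lemma \ref{lem: recurrence}, $R$ permutes the orbits cyclically. So $R^n(b)=b+M$ for some $M\geq1$, and $(i,k)\mapsto R^i(b)+k$ identifies $P$ with a row. If all arrows have type $D$, we get a column.

Suppose next that some arrow is reversible. By Lemma \ref{lem: reversible}, $D(u)=R^{-1}(u)+K$ as partial maps. By connectedness, $R$ arranges the orbits in a single path or a single cycle. In the first case $P$ is a band. In the second, $R$ and $D$ are commuting bijections and Lemma \ref{lem: cylinder} applies.

Finally, suppose that both types occur and no arrow is reversible. Then Lemma \ref{lem: square} says that $RD=DR$ as partial maps. By Lemma \ref{lem: recurrence}, every box is the start of a chain of arrows that contains both types. Rearranging this chain shows that $R$ and $D$ are defined everywhere. They are injective on the finite set of orbits, so they are bijections, and Lemma \ref{lem: cylinder} applies again.
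\end{proof}

\subsection{The List of Excellent Heaps}

\begin{theorem}\label{thm: list}
Every excellent heap with $n\geq2$ orbits is exactly one of the following:
\begin{enumerate}
\item[(I)] a union of bands as in Proposition \ref{prop: bands}(b), determined by its set of arcs;
\item[(II)] a row or a column as in Proposition \ref{prop: rows}, determined by its sign and by $y_0$ modulo $\Z\theta+\Z\sigma$;
\item[(III)] a cylinder $C_N$ with $N$ proper, determined by $N$ and by $y_0$ modulo $\Z\theta$.
\end{enumerate}
In particular, $\Aut(P)$ is abelian.
\end{theorem}

\begin{proof}
The connected case is Proposition \ref{prop: connected}. Suppose that $P$ is not connected. Then $q$ has finite order by Lemma \ref{lem: recurrence}, and each connected component is an excellent heap.

The weights of a row, a column or a cylinder contain a coset of $\Z\theta$, so they come within $\theta$ of every point of $\T$. Such a component would be linked to all the others. Hence every component is a band, possibly of size one, and Proposition \ref{prop: bands} applies.

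The types are distinguished by the maps $R$ and $D$. Neither is a bijection in (I), exactly one is a bijection in (II), and both are bijections in (III). The integer $N$ is determined by $R^\ell=(DR)^N$. The remaining parameters are read off from the weights.
\end{proof}

\section{Classification of Unitary Representations}\label{sec: classification}

\subsection{Recovering the Heap}
Let $V$ be a unitary representation and $y$ a weight of $V$. Let $P$ be the set $\Z$, with $\Z$ acting by translations by $n$ and with weights $y_i$. Give $P$ the order generated by the identity labeling $F_0$. For a tableau $F$, let $V_F$ be the weight space of $y^F$.

\begin{lemma}\label{lem: transport}
There are unitary maps $U(F',F):V_F\to V_{F'}$, for all tableaux $F,F'$, such that
\[
U(F'',F')U(F',F)=U(F'',F),\qquad U(F+1,F)=\pi,\qquad U(s_iF,F)=S_i .
\]
The map $U(F',F)$ depends only on $F'F^{-1}$ and $y^F$.
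\end{lemma}

\begin{proof}
Write $w=F'F^{-1}$ as a power of the shift times a reduced word. Let $U(F',F)$ be the corresponding product of $\pi^{\pm1}$ and the $S_i$. By Lemma \ref{lem: reduced}, each letter exchanges boxes that do not overlap. So by Lemma \ref{lem: rank one}, each factor is defined and unitary.

Any two reduced words for $w$ are related by braid and commutation moves. Hence the product is well defined by Corollary \ref{cor: braid}.

It suffices to check the composition law when $F''=F'\pm1$ or $F''=s_iF'$. The first case is clear, and so is the second when $s_iw$ is longer than $w$. If $s_iw$ is shorter, exchange the roles of $F'$ and $F''$ and use $S_i^2=1$.
\end{proof}

\begin{proposition}\label{prop: necessary}
The heap $P$ is excellent.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: transport}, every $V_F$ is nonzero. Let $b\lessdot c$ be an arrow. By Lemma \ref{lem: consecutive}, some tableau labels $b$ and $c$ consecutively. Then Lemma \ref{lem: rank one} gives $\|y(c)-y(b)\|\geq\theta$. The boxes overlap, so equality holds. This is (E1).

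Suppose that $b,c,d$ violate (E2). They lie in three different orbits, so $n\geq3$ and $b\preceq d$ is taut. Choose a tableau $F$ that labels them $i,i+1,i+2$. On $V_F$, one of $T_i,T_{i+1}$ acts by $\tau$ and the other by $-\tau^{-1}$. The braid relation forces these scalars to be equal. This gives $t=-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm: reconstruction}
An irreducible unitary representation that has a weight is isomorphic to $V(P,\chi)$, for a pair $(P,\chi)$ that is unique up to isomorphism.
\end{theorem}

\begin{proof}
Choose a weight $y$ and define $P$ as above. It is excellent by Proposition \ref{prop: necessary}, so $\Aut(P)$ is abelian by Theorem \ref{thm: list}. By Lemma \ref{lem: transport}, the operators $U(F_0g,F_0)$ form a unitary representation of $\Aut(P)$ on $V_{F_0}$.

Let $E\subset V_{F_0}$ be a closed invariant subspace. The closed span of the spaces $U(F,F_0)E$ is invariant under $\HH$. By \eqref{eq: aut}, it meets $V_{F_0}$ in $E$. So $V_{F_0}$ is irreducible, and hence it is spanned by a unit vector $v$ on which $\Aut(P)$ acts by a character $\chi$.

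The vectors $v_F=U(F,F_0)v$ satisfy $v_{Fg}=\chi(g)v_F$. They satisfy \eqref{eq: action} by Lemma \ref{lem: rank one}. Therefore $V\simeq V(P,\chi)$. Applied to any weight of $V(P,\chi)$, this construction returns $(P,\chi)$, which proves uniqueness.
\end{proof}

\subsection{The Unitary Dual}

\begin{corollary}\label{cor: dual}
Theorem \ref{thm: main} holds.
\end{corollary}

\begin{proof}
The list follows from Theorems \ref{thm: construction}, \ref{thm: list} and \ref{thm: reconstruction}, together with Propositions \ref{prop: bands}, \ref{prop: rows} and \ref{prop: cylinders}.

Suppose that $q^K=1$. Then $Y_{i+n}^K=Y_i^K$, so symmetric polynomials in $Y_1^K,\dots,Y_n^K$ commute with $\pi$ and with all $T_i$. By Schur's lemma, they act by scalars on an irreducible unitary representation. So the commuting unitaries $Y_i$ have finite spectra, and they have a joint eigenvector.
\end{proof}

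To pass to arbitrary representations, let $\mathcal A$ be the universal $C^*$-algebra generated by unitaries satisfying the relations of $\HH$. Let $\Omega$ be the joint spectrum of the $Y_i$ in $\mathcal A$.

\begin{lemma}\label{lem: spectrum}
The set $\Omega$ consists of the weights of tableaux of excellent heaps. In particular, $\HH$ has a unitary representation if and only if an excellent heap with $n$ orbits exists.
\end{lemma}

\begin{proof}
These weights lie in $\Omega$ by Theorem \ref{thm: construction}. Conversely, a point of $\Omega$ is a character of the commutative $C^*$-algebra generated by the $Y_i$. Extend it to a state of $\mathcal A$. The state takes values of modulus one on the unitaries $Y_i$, so the cyclic vector of its GNS representation is a weight vector. Now apply Proposition \ref{prop: necessary}.
\end{proof}

\begin{corollary}\label{cor: quantization}
a) Suppose that $q$ has finite order $K$. If $nK\theta<1$, then the irreducible unitary representations are those of type {\rm (I)}, and they exist. If $nK\theta\geq1$ and a unitary representation exists, then $nK\theta\in\Z$.

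b) Suppose that $n\theta\geq1$ and $1/\theta\notin\Z$. Then a unitary representation exists if and only if $q=t^{\pm n}$, and $T_1$ is a scalar in each irreducible one.
\end{corollary}

\begin{proof}
a) In types (II) and (III), $t^n$ is a power of $q$, so $nK\theta$ is a positive integer. Type (I) occurs exactly when $nK\theta<1$.

b) Types (I) and (III) do not occur, and type (II) requires $M=1$. If $q$ is a root of unity, the claim follows from Corollary \ref{cor: dual}. Otherwise only one sign is possible. Then Lemma \ref{lem: spectrum} gives $Y_2=t^{\pm1}Y_1$ in $\mathcal A$, and Lemma \ref{lem: rank one} shows that $T_1$ is a scalar.
\end{proof}

\begin{example}
Let $q=1$. Then $\HH$ has a unitary representation if and only if $n\theta<1$ or $n\theta\in\Z$. For $n\theta<1$, all irreducible unitary representations have dimension $n!$.

At the threshold $\theta=1/n$, the excellent heaps are the cylinders $C_1,\dots,C_{n-1}$, of which the first is a row and the last is a column. Here $\omega=\varepsilon_1+\varepsilon_2$. A tableau of $C_N$ with $F(0)=0$ is a cyclic arrangement of the residues modulo $n$ with $N$ cyclic descents. So $\dim V(C_N,\chi)$ is $n$ times an Eulerian number, and these dimensions add up to $n!$.
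\end{example}

\subsection{Continuous Spectrum}
We use the fact that the crossed product of $C(\T)$ by a free minimal action of a discrete abelian group is simple \cite{AS}.

\begin{theorem}\label{thm: cstar}
Suppose that $q$ is not a root of unity. Then $\mathcal A\neq0$ if and only if the condition in Theorem \ref{thm: main}{\rm (II)} holds. In this case
\[
\mathcal A\simeq\operatorname{Mat}_{M^{n-1}}\bigl(C(\T)\rtimes G\bigr),\qquad G=\Z\theta+\Z\sigma\subset\T .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm: list}, the only excellent heaps are rows and columns. They cannot both occur, since $q^M=t^n$ and $q^{M'}=t^{-n}$ would give $q^{M+M'}=1$. The first claim now follows from Lemma \ref{lem: spectrum}.

Let $P$ be the row or column with $y_0=0$. By Proposition \ref{prop: rows}, the weight map identifies the group $P$ with $G$. By Lemma \ref{lem: spectrum}, $\Omega$ is the union of the circles $\{y^F+(z,z,\dots):z\in\T\}$.

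If $F$ and $F'$ give the same circle, then $F^{-1}F'$ preserves the order, the $\Z$-action and all differences of weights. So it is a translation. Conversely, translations preserve each circle. Hence $\Omega$ is a disjoint union of $M^{n-1}$ circles. Let $p_F\in\mathcal A$ be the spectral projection of the circle through $y^F$.

Represent $\mathcal A$ faithfully on a Hilbert space. On the range of $p_F$, every $Y_{j+1}Y_j^{-1}$ is a scalar. So Lemma \ref{lem: rank one}(b) and Corollary \ref{cor: braid} apply there. The proof of Lemma \ref{lem: transport} then gives partial isometries $U(F',F)\in\mathcal A$ from $p_F$ to $p_{F'}$. They obey the composition law, they do not change when $F$ and $F'$ are translated simultaneously, and
\[
Y_{w(j)}U(F',F)=U(F',F)Y_j,\qquad w=F'F^{-1}.
\]
Moreover, $\pi p_F=U(F+1,F)$ and $T_ip_F=a(\delta)p_F+\beta(\delta)U(s_iF,F)$, with $\delta$ as in \eqref{eq: action}. Hence these partial isometries and the $Y_j$ generate $\mathcal A$.

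Fix a tableau $F$ with $F(0)=0$, and put $p=p_F$. Taking one tableau $F'$ for each circle, with $F$ representing its own, the elements $U(F',F)$ generate a full system of matrix units. Thus $\mathcal A\simeq\operatorname{Mat}_{M^{n-1}}(p\mathcal Ap)$.

Each $Y_jp$ is a scalar multiple of $Z=Y_0p$. So $p\mathcal Ap$ is generated by $Z$ and the unitaries $u_g=U(Fg,F)$ for $g\in G$, where $(Fg)(b)=F(b+g)$ is computed in the group $P$. These satisfy
\[
u_gu_h=u_{g+h},\qquad u_gZu_g^{-1}=\ee(g)Z .
\]
Therefore $p\mathcal Ap$ is a nonzero quotient of $C(\T)\rtimes G$. The group $G$ is infinite, so it acts freely and minimally on $\T$. The crossed product is therefore simple, and the quotient map is an isomorphism.
\end{proof}

\end{document}
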